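\documentclass[10pt,a4paper,oneside]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\swapnumbers

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\xrr}{xrr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Stable rank one and multiplier algebras]{Stable rank one and the real rank of multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

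\begin{abstract}
We show that the multiplier algebra of a $\sigma$-unital C*-algebra of stable rank one has real rank at most one. Nothing is assumed about ideals, projections or $K$-theory, and in stable rank two there is no finite bound. It follows that every C*-algebra of stable rank one has extension real rank at most one. This answers a question of Thiel, without the hypothesis of real rank zero under which it was posed. It also determines the real rank of every extension by an ideal of stable rank one, unless both the ideal and the quotient have real rank zero.
\end{abstract}

\maketitle

\section{Introduction}

The covering dimension of a $\sigma$-compact, locally compact Hausdorff space agrees with that of its Stone-\v{C}ech compactification. For C*-algebras, the role of this compactification is played by the multiplier algebra, and the two classical substitutes for dimension are the stable rank of Rieffel \cite{Rie83} and the real rank of Brown and Pedersen \cite{BP91}. The stable rank does not survive the passage to multipliers: it is one for the compact operators $\mathcal K$ and infinite for $M(\mathcal K)=\mathcal B(\ell^2)$. The real rank is zero for both algebras, which suggests asking when it can be controlled for a multiplier algebra.

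Let us recall the definitions. A tuple $(a_0,\dots,a_n)$ of self-adjoint elements in a unital C*-algebra $A$ is \emph{unimodular} if $\sum_j a_j^2$ is invertible. The real rank $\rr(A)$ is the least $n$ for which these tuples are dense in $A_\sa^{n+1}$. One says that $A$ has stable rank one if its invertible elements are dense. For nonunital algebras both notions refer to the unitization. Stable rank one implies real rank at most one, since the real and imaginary parts of an invertible element form a unimodular pair. This argument is of no use for $M(A)$, whose stable rank is often infinite.

Much of the earlier work on $\rr(M(A))$ concerns algebras with many projections. Lin \cite{Lin93} proved that $\rr(M(A))=0$ if $A$ is $\sigma$-unital and has real rank zero, stable rank one and trivial $K_1$-group. Thiel \cite{Thi24b} found a separable, nuclear C*-algebra with real rank zero and trivial $K$-theory whose multiplier algebra has real rank one. Higher real ranks in the type~I setting were studied by Brown \cite{Bro16}. Our main result covers all $\sigma$-unital algebras of stable rank one, including nonsimple and stably projectionless ones.

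\begin{thm*}[\ref{thm:main}]
Let $A$ be a $\sigma$-unital C*-algebra of stable rank one. Then the pairs $(a,b)\in M(A)_\sa^2$ such that $a+i\eta b$ is invertible for some $\eta>0$ are dense in $M(A)_\sa^2$. In particular, $M(A)$ and $M(A)/A$ have real rank at most one.
\end{thm*}

We next describe the main application, the limits of the theorem, and the idea of its proof.

\begin{pgr}\emph{The real rank of extensions.}
For a closed, two-sided ideal $I$ in a C*-algebra $E$, Elhage Hassan \cite{EH95} showed that
\[
\max\{\rr(I),\rr(E/I)\}\leq\rr(E)\leq\max\{\rr(M(I)),\rr(E/I)\}.
\]
Thiel \cite{Thi24a} refined the upper estimate by introducing the \emph{extension real rank} $\xrr(I)$; see Paragraph~\ref{pgr:xrr}. He proved that it is at most one for simple C*-algebras of real rank zero and stable rank one \cite[Proposition~5.11]{Thi24a}. The second part of \cite[Question~5.12]{Thi24a} asks whether simplicity can be removed. We remove both simplicity and real rank zero.

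\begin{thm*}[\ref{thm:ext}, \ref{cor:ext}]
Every C*-algebra $I$ of stable rank one satisfies $\xrr(I)\leq1$. If such an $I$ is an ideal in a C*-algebra $E$, then
\[
\rr(E)=\max\{\rr(I),\rr(E/I)\}
\]
unless the right hand side is zero, in which case $\rr(E)\leq 1$.
\end{thm*}

The same holds if $I$ merely has a composition series whose successive quotients have stable rank one. The first part of Thiel's question, on simple C*-algebras of real rank zero and arbitrary stable rank, is not treated here.
\end{pgr}

\begin{pgr}\emph{Stable rank two.}
The main theorem is not a consequence of $\rr(A)\leq 1$, and it has no analogue for the next value of the stable rank. In Proposition~\ref{prp:example} we give a separable C*-algebra with real rank one and stable rank two whose multiplier algebra has infinite real rank.
\end{pgr}

\begin{pgr}\emph{The method.}
Unimodularity of a pair $(a,b)$ is unaffected if $b$ is replaced by $\eta b$. For small $\eta$, the invertibility of $a+i\eta b$ is decided on the spectral subspace where $a$ is close to zero. Using stable rank one, we perturb $a$ so that this subspace falls into two orthogonal parts, each carried by an algebra of stable rank one. The term $i\eta b$ couples these parts. However, one of its two off-diagonal corners can be cancelled by a \emph{self-adjoint} correction of size $\eta$, and such a correction counts as a small perturbation of $a$. The result is essentially a triangular $2\times2$ matrix. A second use of stable rank one makes its diagonal entries invertible.

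Two of the ingredients are known techniques. The decomposition of multipliers into even and odd blocks goes back to Elliott \cite{Ell74}, and we phrase it in terms close to the decompositions of Willett and Yu \cite{WY24}. The perturbation of $a$ is a relative form of the argument by which Friis and R{\o}rdam \cite{FR96} remove a disc from the spectrum of a normal element.
\end{pgr}

\section{Preliminaries}

This section collects the standard facts used below. Ideals are always closed and two-sided. Given a C*-algebra $M$, we write $M_\infty=\ell^\infty(M)/c_0(M)$, and we identify $M$ with the constant sequences in $M_\infty$.

\begin{pgr}\label{pgr:sr1}\emph{Stable rank one.}
Stable rank one passes to ideals, quotients, stabilizations and inductive limits \cite{Rie83}, and to hereditary sub-C*-algebras \cite{BP95}. If $D$ is a sub-C*-algebra of stable rank one in a unital C*-algebra, then the invertible elements are dense in $D+\CC1$. We allow $D=0$.
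\end{pgr}

\begin{lma}\label{lma:uniform}
Let $D$ be a unital C*-algebra of stable rank one, let $y\in D$, and let $\delta>0$. Then there is an invertible $z\in D$ with $\|z-y\|\leq2\delta$ and $\|z^{-1}\|\leq1/\delta$. Consequently, arbitrary products of C*-algebras of stable rank one have stable rank one.
\end{lma}
\begin{proof}
Choose an invertible $y'$ with $\|y'-y\|\leq\delta$, write $y'=u|y'|$ with $u$ unitary, and set $z=u(|y'|+\delta)$. Applied in each coordinate, this proves the last statement for unital factors. A general product is an ideal in the product of the unitizations.
\end{proof}

\begin{pgr}\label{pgr:polar}\emph{Polar decompositions.}
We use the following theorem of R{\o}rdam and Pedersen \cite{Ror88,Ped87}. Let $y$ be a limit of invertible elements in a unital C*-algebra $D$, and let $\delta>0$. Then there is a unitary $u\in D$ such that
\[
u|y|\psi(|y|)=y\psi(|y|)
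\]
for every continuous function $\psi$ that vanishes on $[0,\delta]$.
\end{pgr}

\begin{pgr}\label{pgr:qc}\emph{Quasicentral approximate units.}
Let $A$ be $\sigma$-unital, let $F\subseteq M(A)$ be finite, and let $\delta>0$. Then $A$ has an approximate unit $(e_k)_{k\geq1}$ of positive contractions such that
\[
e_{k+1}e_k=e_k\quad\text{for all }k,\qquad\text{and}\qquad\sum_k\|[e_k,c]\|<\delta\quad\text{for all }c\in F.
\]
Indeed, start with an approximate unit satisfying the first condition. By \cite[Theorem~1]{Arv77}, every tail of it has convex combinations that commute with $F$ as well as we like. It suffices to take such combinations over successive disjoint sets of indices.
\end{pgr}

\begin{pgr}\label{pgr:xrr}\emph{Real rank and extension real rank.}
The real rank does not increase when passing to ideals, quotients or inductive limits, and $\rr(C(Y))=\dim Y$ for every compact Hausdorff space $Y$; see \cite{BP91,EH95}.

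Following \cite[Definition~3.1]{Thi24a}, a C*-algebra $I$ has \emph{property $(\Lambda_n)$} if every tuple in $M(I)_\sa^{n+1}$ that is unimodular modulo $I$ can be made unimodular by adding an arbitrarily small tuple from $I_\sa^{n+1}$. The extension real rank $\xrr(I)$ is the least $n$ such that $I$ has $(\Lambda_m)$ for all $m\geq n$.
\end{pgr}

\section{Splittings of multiplier algebras}

In this section we isolate the structure that $M(A)$ inherits from the stable rank of $A$. Roughly speaking, any two multipliers lie in the sum of two algebras of stable rank one, which overlap in a third such algebra. We work in the sequence algebra so that all relations hold exactly.

\begin{dfn}\label{dfn:split}
Let $B\subseteq C$ be a unital inclusion of C*-algebras. A \emph{splitting} of $B$ in $C$ consists of a self-adjoint contraction $t\in C$ that commutes with $B$, and of sub-C*-algebras $D_+,D_-,D_0\subseteq C$ of stable rank one, such that:
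\begin{enumerate}[{\rm (i)}]
\item each of $D_+,D_-,D_0$ is invariant under left and right multiplication by $C^*(B,t)$;
\item $1+t\in D_+$, \ $1-t\in D_-$, \ and \ $1-t^2\in D_0$;
\item $D_0\subseteq D_+\cap D_-$.
\end{enumerate}
\end{dfn}

For $\star\in\{+,-,0\}$, condition (i) shows that $C^*(B,t)+D_\star$ is a C*-algebra containing $D_\star$ as an ideal.

\begin{prp}\label{prp:split}
Let $A$ be a $\sigma$-unital C*-algebra of stable rank one, and let $a,b\in M(A)_\sa$. Then $B=C^*(1,a,b)$ has a splitting in $M(A)_\infty$.
\end{prp}
\begin{proof}
\emph{Step 1: Block diagonal algebras.}
Fix $n\geq1$. Choose $(e_k)_{k\geq1}$ as in Paragraph~\ref{pgr:qc} for $F=\{a,b\}$ and $\delta=1/n$. Set $e_0=0$ and $g_k=e_{k+1}-e_k$ for $k\geq0$. The $g_k$ are commuting positive contractions, $g_kg_l=0$ for $|k-l|\geq2$, and $\sum_kg_k=1$ strictly. Define
\[
f_{+,k}=g_{2k},\qquad f_{-,k}=g_{2k+1},\qquad f_{0,k}=g_kg_{k+1}\qquad(k\geq0).
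\]

Let $\star\in\{+,-,0\}$. The elements $f_{\star,k}$ are pairwise orthogonal, and each $e_m$ annihilates all but finitely many of them. Hence strict summation defines a *-homomorphism
\[
\prod_k\overline{f_{\star,k}Af_{\star,k}}\to M(A).
\]
Let $P_\star^{(n)}$ be its image. It has stable rank one by Paragraph~\ref{pgr:sr1} and Lemma~\ref{lma:uniform}, and it contains $f_\star^{(n)}=\sum_kf_{\star,k}$. We have
\[
f_+^{(n)}+f_-^{(n)}=1\qquad\text{and}\qquad f_0^{(n)}=f_+^{(n)}f_-^{(n)}.
\]
The hereditary subalgebra generated by $g_k$ contains the two orthogonal hereditary subalgebras generated by $g_{k-1}g_k$ and $g_kg_{k+1}$ (with $g_{-1}=0$). Therefore $P_0^{(n)}\subseteq P_+^{(n)}\cap P_-^{(n)}$. Further, the elements $f_\pm^{(n)}$ commute with every $f_{\star,k}$, so they multiply $P_\star^{(n)}$ into itself.

\emph{Step 2: Passing to the sequence algebra.}
Let $P_\star$ be the image of $\prod_nP_\star^{(n)}$ in $M(A)_\infty$. It has stable rank one. Let $f_\star\in P_\star$ be the class of $(f_\star^{(n)})_n$, and set $t=f_+-f_-$. Then $t$ multiplies $P_\star$ into itself, and
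\begin{equation}\label{eq:t}
1+t=2f_+,\qquad1-t=2f_-,\qquad1-t^2=4f_0.
\end{equation}

Let $c$ be a noncommutative polynomial in $a$ and $b$. By the choice of the approximate units and the Leibniz rule, $\sum_k\|[f_{\star,k},c]\|\to0$ as $n\to\infty$. In particular, $f_\star$ commutes with $c$. Since $f_{\star,k}(f_\star^{(n)}-f_{\star,k})=0$, we also have
\[
f_\star^{(n)}cf_\star^{(n)}-\sum_kf_{\star,k}cf_{\star,k}
=\sum_k[f_{\star,k},c]\big(f_\star^{(n)}-f_{\star,k}\big).
\]
The sum on the left belongs to $P_\star^{(n)}$, and the right hand side tends to zero in norm. Thus $f_\star^2c\in P_\star$. It follows that $t$ commutes with $B$, that $f_\star$ is central in $C^*(B,t)$, and that
\begin{equation}\label{eq:absorb}
f_\star^2\,C^*(B,t)\subseteq P_\star.
\end{equation}

\emph{Step 3: The splitting.}
Set $D_\star=\overline{f_\star P_\star f_\star}$. This is a hereditary subalgebra of $P_\star$, so it has stable rank one. It contains $f_\star$, and (ii) follows from \eqref{eq:t}.

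The elements $f_\star^3df_\star$ with $d\in P_\star$ are dense in $D_\star$. For $c\in C^*(B,t)$, \eqref{eq:absorb} gives
\[
c\,f_\star^3df_\star=f_\star(f_\star^2c)df_\star\in D_\star.
\]
Together with its adjoint, this proves (i). Finally, $P_0\subseteq P_\pm$ and $0\leq f_0\leq f_\pm$. Hence $f_0$ lies in the hereditary subalgebra $D_\pm$ of $P_\pm$, and so $f_0P_0f_0\subseteq D_\pm$. This proves (iii).
\end{proof}

\section{Invertibility and the real rank}

We now show that a splitting suffices to approximate a self-adjoint pair by unimodular ones. The algebra $D_0$ is used through the following lemma, while $D_+$ and $D_-$ are used in Proposition~\ref{prp:invert}.

\begin{lma}[{Cf.\ \cite{FR96}}]\label{lma:hole}
Let $D$ be an ideal of stable rank one in a unital C*-algebra $E$. Let $x\in E$ be a normal element whose image in $E/D$ has spectrum contained in
\[
L=\{\zeta\in\CC:\im\zeta=\pm1\},
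\]
and let $0<\varepsilon<1$. Then there is a normal element $x'\in E$ such that
\[
x'-x\in D,\qquad\|x'-x\|\leq2\varepsilon,\qquad\text{and}\qquad|x'|\geq\varepsilon.
\]
\end{lma}
\begin{proof}
Write $\omega(\zeta)=\zeta/|\zeta|$ for $\zeta\neq0$. This function has a continuous argument on each of the two lines forming $L$. By the Tietze extension theorem, there is a continuous $\theta\colon\CC\to\RR$ with $e^{i\theta}=\omega$ on $L$. Define a continuous function $F$ by $F(0)=0$ and
\[
F(\zeta)=e^{-i\theta(\zeta)}\omega(\zeta)\min\{|\zeta|,\varepsilon\}\qquad(\zeta\neq0),
\]
and set $y=F(x)$. Since $F=\varepsilon$ on $L$, we have $y\in D+\CC1$. Let $u\in D+\CC1$ be a unitary as in Paragraph~\ref{pgr:polar}, for $\delta=\varepsilon/2$.

Let $\mathcal G$ be the set of continuous functions on $\CC$ that vanish on $\{|\zeta|\leq\varepsilon\}$. For $g\in\mathcal G$ we have $|y|g(x)=\varepsilon g(x)$. Applying Paragraph~\ref{pgr:polar} to a function $\psi$ with $\psi(\varepsilon)=1$, we obtain
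\begin{equation}\label{eq:polar}
(\varepsilon u-y)g(x)=0\qquad(g\in\mathcal G).
\end{equation}
If $g\in\mathcal G$ equals $1$ on $L$, then $1-g(x)\in D$. Hence $\varepsilon u-y\in D$.

Consider the unitary $v=e^{i\theta(x)}u$. By \eqref{eq:polar}, $vg(x)=(\omega g)(x)$ for all $g\in\mathcal G$. Replacing $g$ by $\overline{\omega g}$ yields $v^*g(x)^*=(\omega g)(x)^*$, that is, $g(x)v=(\omega g)(x)$. Thus $v$ commutes with $g(x)$ for all $g\in\mathcal G$, and in particular with $(|x|-\varepsilon)_+$. Therefore
\[
x'=v\big(\varepsilon+(|x|-\varepsilon)_+\big)
\]
is normal and $|x'|\geq\varepsilon$. Since $x=e^{i\theta(x)}y+v(|x|-\varepsilon)_+$, we get $x'-x=e^{i\theta(x)}(\varepsilon u-y)$. This element lies in $D$ and has norm at most $2\varepsilon$.
\end{proof}

\begin{prp}\label{prp:invert}
Let $B\subseteq C$ be a unital inclusion such that $B$ has a splitting in $C$. Let $a,b\in B_\sa$ and $0<\varepsilon<1$. Then, for every sufficiently small $\eta>0$, there are $a'',b''\in C_\sa$ such that $\|a''-a\|\leq3\varepsilon$, $\|b''-b\|\leq2\varepsilon$, and $a''+i\eta b''$ is invertible.
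\end{prp}
\begin{proof}
Let $t,D_+,D_-,D_0$ be a splitting, and set $E_\star=C^*(B,t)+D_\star$.

\emph{Step 1: We perturb $a$ and separate its approximate kernel into two parts.}
The element $x=a+it$ is normal. Since $t^2=1$ modulo $D_0$, the spectrum of $x$ in $E_0/D_0$ lies in $L$. Let $x'\in E_0$ be given by Lemma~\ref{lma:hole}, and set $a'=\re x'$. Then $\|a'-a\|\leq2\varepsilon$, and the spectrum of $x'$ lies in $X=\{\zeta:|\zeta|\geq\varepsilon\}$.

Let $\gamma\colon\RR\to\CC$ be continuous and equal to a constant $\lambda$ outside $(-\varepsilon,\varepsilon)$. For each choice of sign, the formula
\[
\zeta\mapsto\begin{cases}\gamma(\re\zeta),&\text{if }\pm\im\zeta\geq0,\\ \lambda,&\text{if }\pm\im\zeta\leq0\end{cases}
\]
defines a continuous function on $X$, because real points of $X$ have modulus at least $\varepsilon$. Let $\gamma_\pm\in C$ be the value of this function at $x'$. We have $x'-x\in D_0\subseteq D_\pm$ and $1\pm t\in D_\pm$, so the image of $x'$ in $E_\pm/D_\pm$ has imaginary part $\mp1$. Consequently,
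\begin{equation}\label{eq:gamma}
\gamma_\pm\in\lambda1+D_\pm.
\end{equation}

We apply this to continuous functions $p,q\colon\RR\to[0,1]$ and $w\colon\RR\to\CC$ chosen as follows:
\begin{itemize}
\item $q=1$ on $[-\varepsilon/8,\varepsilon/8]$, and $q=0$ outside $(-\varepsilon/4,\varepsilon/4)$;
\item $p=1$ on $[-\varepsilon/4,\varepsilon/4]$, and $p=0$ outside $(-\varepsilon/2,\varepsilon/2)$;
\item $w(s)=s$ on $[-\varepsilon/2,\varepsilon/2]$, $w=1$ outside $(-\varepsilon,\varepsilon)$, and $w(s)\neq0$ for $s\neq0$.
\end{itemize}
Such a function $w$ exists since $\CC\setminus\{0\}$ is path connected. The elements $p_\pm,q_\pm,w_\pm$ and $a'$ are functions of $x'$, so they commute. They satisfy
\begin{equation}\label{eq:rel1}
p_+p_-=0,\qquad q_\pm p_\pm=q_\pm,\qquad q_\pm p_\mp=0,\qquad w_\pm p_\pm=a'p_\pm.
\end{equation}
Moreover, $p_++p_-=p(a')$, and the functions $(1-p(s))/s$ and $(1-q(s))/w(s)$ extend continuously to $s=0$. Hence there are $r,m_+,m_-\in C^*(1,x')$ such that
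\begin{equation}\label{eq:rel2}
1-p_+-p_-=ra'\qquad\text{and}\qquad1-q_\pm=w_\pm m_\pm.
\end{equation}
None of these elements depends on $\eta$.

\emph{Step 2: We define the perturbation.}
Let $0<\eta<1$. By \eqref{eq:gamma} and Definition~\ref{dfn:split}(i), the element $w_\pm+i\eta p_\pm bp_\pm$ belongs to $D_\pm+\CC1$. By Lemma~\ref{lma:uniform}, there is $d_\pm\in C$ with $\|d_\pm\|\leq2\varepsilon\eta$ such that
\[
z_\pm=w_\pm+i\eta p_\pm bp_\pm+d_\pm
\]
is invertible and $\|z_\pm^{-1}\|\leq(\varepsilon\eta)^{-1}$. Set
\[
y=a'+i\eta b+i\eta(p_+bp_--p_-bp_+)+p_+d_+p_++p_-d_-p_-.
\]
Below, the constants implicit in $O(\cdot)$ depend only on $\varepsilon$, $\|b\|$ and the elements from Step~1. Thus $\|y-a'\|=O(\eta)$ and $\|z_\pm-w_\pm\|=O(\eta)$.

Set $a''=\re y$ and $b''=\eta^{-1}\im y$. The third summand of $y$ is self-adjoint, so
\[
b''=b+\eta^{-1}\im(p_+d_+p_++p_-d_-p_-).
\]
Since $p_+p_-=0$, we get $\|b''-b\|\leq2\varepsilon$. Also, $\|a''-a\|\leq2\varepsilon+O(\eta)$. It remains to show that $y=a''+i\eta b''$ is invertible for small $\eta$.

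\emph{Step 3: We show that $y$ is bounded below for small $\eta$.}
By \eqref{eq:rel2},
\begin{equation}\label{eq:far}
\|z_\pm^{-1}(1-q_\pm)\|=\|z_\pm^{-1}w_\pm m_\pm\|
\leq\big(1+\|z_\pm^{-1}\|\,\|z_\pm-w_\pm\|\big)\|m_\pm\|=O(1).
\end{equation}

Represent $C$ faithfully and unitally on a Hilbert space, and suppose that $\xi$ is a unit vector with $\|y\xi\|\leq\eta^2$. Then $\|a'\xi\|=O(\eta)$. Set $\xi_\pm=p_\pm\xi$. By \eqref{eq:rel2}, and since $\xi_\pm-p_\pm\xi_\pm=p_\pm(\xi-\xi_+-\xi_-)$, we have
\begin{equation}\label{eq:xi}
\|\xi-\xi_+-\xi_-\|=O(\eta)\qquad\text{and}\qquad\|\xi_\pm-p_\pm\xi_\pm\|=O(\eta).
\end{equation}
By \eqref{eq:rel1}, $w_\pm\xi_\pm=p_\pm a'\xi$, and hence $\|z_\pm\xi_\pm\|=O(\eta)$. Writing
\[
\xi_\pm=z_\pm^{-1}q_\pm z_\pm\xi_\pm+z_\pm^{-1}(1-q_\pm)z_\pm\xi_\pm
\]
and using \eqref{eq:far}, we obtain
\begin{equation}\label{eq:key}
\|\xi_\pm\|\leq\frac{1}{\varepsilon\eta}\|q_\pm z_\pm\xi_\pm\|+O(\eta).
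\end{equation}

Next, \eqref{eq:rel1} gives the identities
\begin{align*}
q_\pm z_\pm\xi_\pm&=q_\pm a'\xi+i\eta q_\pm b\,p_\pm\xi_\pm+q_\pm d_\pm\xi_\pm,\\
q_-y\xi&=q_-a'\xi+i\eta q_-b(\xi-\xi_+)+q_-d_-\xi_-,\\
q_+y\xi&=q_+a'\xi+i\eta q_+b(\xi+\xi_-)+q_+d_+\xi_+.
\end{align*}
Comparing them by means of \eqref{eq:xi}, we arrive at the triangular system
\begin{align*}
q_-y\xi&=q_-z_-\xi_-+O(\eta^2),\\
q_+y\xi&=q_+z_+\xi_++2i\eta q_+b\xi_-+O(\eta^2).
\end{align*}
Both left hand sides have norm at most $\eta^2$. The first equation and \eqref{eq:key} give $\|\xi_-\|=O(\eta)$. The second equation then gives $\|q_+z_+\xi_+\|=O(\eta^2)$, and so $\|\xi_+\|=O(\eta)$ by \eqref{eq:key}. Now \eqref{eq:xi} yields $1=\|\xi\|=O(\eta)$, which is impossible for small $\eta$. For such $\eta$, the operator $y$ is therefore bounded below.

\emph{Step 4: We treat the adjoint.}
We have
\[
y^*=a'+i\eta(-b)+i\eta\big(p_-(-b)p_+-p_+(-b)p_-\big)+p_+d_+^*p_++p_-d_-^*p_-
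\]
and $z_\pm^*=w_\pm^*+i\eta p_\pm(-b)p_\pm+d_\pm^*$. The relations \eqref{eq:rel1} and \eqref{eq:rel2} remain true with $w_\pm^*,m_\pm^*$ in place of $w_\pm,m_\pm$. Hence Step~3 applies to $y^*$, with the two signs interchanged. Thus, for small $\eta$, both $y$ and $y^*$ are bounded below, and $y$ is invertible.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a $\sigma$-unital C*-algebra of stable rank one. Then the pairs $(a,b)\in M(A)_\sa^2$ such that $a+i\eta b$ is invertible for some $\eta>0$ are dense in $M(A)_\sa^2$. In particular, $\rr(M(A))\leq1$ and $\rr(M(A)/A)\leq1$.
\end{thm}
\begin{proof}
Let $a,b\in M(A)_\sa$ and $0<\varepsilon<1$. By Propositions~\ref{prp:split} and~\ref{prp:invert}, there are $\eta\in(0,1)$ and self-adjoint $a'',b''\in M(A)_\infty$, within $3\varepsilon$ of $a$ and $b$ respectively, such that $a''+i\eta b''$ is invertible. Choose self-adjoint representing sequences $(a_n)_n$ and $(b_n)_n$. For large $n$ we have $\|a_n-a\|<4\varepsilon$ and $\|b_n-b\|<4\varepsilon$, and $a_n+i\eta b_n$ is invertible. Since
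\[
(a_n+i\eta b_n)^*(a_n+i\eta b_n)\leq2(a_n^2+b_n^2),
\]
the pair $(a_n,b_n)$ is unimodular. Thus $\rr(M(A))\leq1$, and this passes to quotients.
\end{proof}

\begin{cor}
Let $A$ be a C*-algebra of stable rank one.
\begin{enumerate}[{\rm (i)}]
\item If $A$ is $\sigma$-unital and does not have real rank zero, then $\rr(M(A))=1$.
\item For every countably generated Hilbert $A$-module $H$, the algebra $\mathcal L(H)$ of adjointable operators has real rank at most one.
\end{enumerate}
\end{cor}
\begin{proof}
(i): We have $\rr(A)\leq\rr(M(A))\leq1$.

(ii): The algebra $\mathcal K(H)$ is $\sigma$-unital. By Kasparov's stabilization theorem it is isomorphic to a hereditary subalgebra of $A\otimes\mathcal K$, so it has stable rank one. Its multiplier algebra is $\mathcal L(H)$.
\end{proof}

\begin{rmk}
The factor $\eta$ in Theorem~\ref{thm:main} cannot be omitted, since the unilateral shift is not a limit of invertible operators.

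Nor can $\sigma$-unitality be omitted. Terasawa \cite{Ter80} constructed locally compact Hausdorff spaces $X$ with a basis of compact open sets for which $\beta X$ has arbitrarily large dimension. For these, $C_0(X)$ has stable rank one while $\rr(M(C_0(X)))=\dim\beta X$.
\end{rmk}

\begin{prp}\label{prp:example}
There is a separable C*-algebra $A$ with $\rr(A)=1$ and $\sr(A)=2$ such that $\rr(M(A))=\infty$.
\end{prp}
\begin{proof}
We use the formulas of Beggs and Evans \cite{BE91} and of Rieffel \cite{Rie83}: for a cube $Y$,
\[
\rr(M_k(C(Y)))=\Big\lceil\frac{\dim Y}{2k-1}\Big\rceil\qquad\text{and}\qquad
\sr(M_k(C(Y)))=\Big\lceil\frac{\lfloor(\dim Y)/2\rfloor}{k}\Big\rceil+1.
\]
Given $r\geq1$, set $Y=[0,1]^{2r-1}$, $N=M_{r+1}(C(Y))$ and $p=1_r\oplus0\in N$. Let $A_r$ consist of the sequences in $N$ that converge in norm to an element of $pNp$. The eventually constant sequences exhibit $A_r$ as an inductive limit of finite direct sums of copies of $N$ and $pNp\cong M_r(C(Y))$. Hence $\rr(A_r)\leq1$ and $\sr(A_r)\leq2$. As $N$ is a quotient of $A_r$, we have $\rr(A_r)=1$.

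Since $c_0(N)$ is an essential ideal of $A_r$, we may regard $M(A_r)$ as a subalgebra of $\ell^\infty(N)$. The constant sequence $p$ lies in $A_r$, so every multiplier $m$ agrees with $(1-p)m(1-p)$ modulo $A_r$. Conversely, every bounded sequence in $(1-p)N(1-p)\cong C(Y)$ is a multiplier, and it belongs to $A_r$ exactly when it tends to zero. Therefore $M(A_r)/A_r\cong C(Y)_\infty$. A unimodular approximation in $C(Y)_\infty$ of a constant tuple yields such an approximation in $C(Y)$. Hence
\[
\rr(M(A_r))\geq\rr(C(Y)_\infty)\geq\rr(C(Y))=2r-1.
\]

Now let $A=\bigoplus_rA_r$. Then $\rr(A)=1$ and $\sr(A)\leq2$, while $M(A)=\prod_rM(A_r)$ has infinite real rank. By Theorem~\ref{thm:main}, $\sr(A)\neq1$.
\end{proof}

\section{The real rank of extensions}

In this section we apply Theorem~\ref{thm:main} to extensions, where no countability assumption is needed. The passage from multiplier algebras to extensions is known from \cite{EH95,Thi24a}. We include a proof, since we combine it with a reduction to the separable case.

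\begin{lma}\label{lma:ext}
Let $I$ be an ideal of stable rank one in a unital C*-algebra $E$, let $n\geq1$, and let $b\in E_\sa^{n+1}$ be unimodular modulo $I$. Then for every $\varepsilon>0$ there is $x\in I_\sa^{n+1}$ with $\max_j\|x_j\|\leq\varepsilon$ such that $b+x$ is unimodular.
\end{lma}
\begin{proof}
Choose $\delta>0$ such that $h=(\delta-\sum_jb_j^2)_+$ belongs to $I$. If $h=0$, take $x=0$. Assume that $h\neq0$ and, without loss of generality, that $(n+1)\varepsilon^2<\delta$.

\emph{Step 1: We reduce to the case that $I$ is separable.}
Choose separable sub-C*-algebras $I_1\subseteq I_2\subseteq\dots$ of $I$ such that $h\in I_1$, such that $b_jI_m\subseteq I_{m+1}$ for all $j$ and $m$, and such that every element of $I_m+\CC1$ is a limit of invertible elements of $I_{m+1}+\CC1$. The closure $I'$ of their union is separable, has stable rank one, contains $h$, and is an ideal in $E'=C^*(1,b_0,\dots,b_n)+I'$. We replace $I$ and $E$ by $I'$ and $E'$.

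\emph{Step 2: We cut down a perturbation by multipliers.}
Let $\pi\colon E\to M(I)$ be the canonical map. Since $n\geq1$, Theorem~\ref{thm:main} gives $c\in M(I)_\sa^{n+1}$ with $\max_j\|c_j\|\leq\varepsilon$ such that $\pi(b)+c$ is unimodular. Let $(e_k)_k$ be an approximate unit of $I$ that asymptotically commutes with all $\pi(b_j)$ and $c_j$. Its class $e\in M(I)_\infty$ satisfies $(1-e)I=0$, and it is central in the unital C*-algebra $N$ generated by $e$, $I$, and the elements $\pi(b_j)$ and $c_j$.

We claim that $\pi(b)+e^2c$ is unimodular in $N$. Otherwise, there are an irreducible representation $\rho$ of $N$ and a unit vector $\xi$ annihilated by all $\rho(\pi(b_j)+e^2c_j)$. Here $\rho(e)$ is a scalar $s\in[0,1]$. We have $s\neq1$, since $\pi(b)+c$ is unimodular. Hence $\rho$ vanishes on $I$, and in particular on $h$. This gives the contradiction
\[
\delta\leq\sum_j\|\rho(\pi(b_j))\xi\|^2=s^4\sum_j\|\rho(c_j)\xi\|^2\leq(n+1)\varepsilon^2.
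\]

By the claim, for large $k$ the tuple $x=(e_kc_je_k)_j\in I_\sa^{n+1}$ is such that $\pi(b+x)$ is unimodular. The tuple $b+x$ is also unimodular modulo $I$. Since $E$ embeds unitally into $M(I)\oplus E/I$, it is unimodular in $E$.
\end{proof}

A \emph{composition series} of a C*-algebra $I$ is an increasing family of ideals $(I_\alpha)_{\alpha\leq\kappa}$, indexed by ordinals, with $I_0=0$, $I_\kappa=I$, and $I_\alpha=\overline{\bigcup_{\beta<\alpha}I_\beta}$ for every limit ordinal $\alpha$.

\begin{thm}\label{thm:ext}
Let $I$ be a C*-algebra that has stable rank one or, more generally, has a composition series in which every $I_{\alpha+1}/I_\alpha$ has stable rank one. Then the conclusion of Lemma~\ref{lma:ext} holds for every unital C*-algebra $E$ containing $I$ as an ideal. In particular, $\xrr(I)\leq1$.
\end{thm}
\begin{proof}
Each $I_\alpha$ is an ideal of $E$. If $c\in E_\sa^{n+1}$ is unimodular modulo $I$, let $\alpha(c)$ be the least $\alpha$ such that $c$ is unimodular modulo $I_\alpha$. For a limit ordinal $\alpha$, the algebra $E/I_\alpha$ is the inductive limit of the $E/I_\beta$ with $\beta<\alpha$. An element that is invertible modulo $I_\alpha$ is therefore invertible modulo some such $I_\beta$. Hence $\alpha(c)$ is zero or a successor.

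Suppose that $\alpha(c)=\beta+1$. Apply Lemma~\ref{lma:ext} to the ideal $I_{\beta+1}/I_\beta$ of $E/I_\beta$, and lift the resulting perturbation to self-adjoint elements of $I_{\beta+1}$ with the same norms. We obtain a tuple $c'$, as close to $c$ as we like, with $c'-c\in I_\sa^{n+1}$ and $\alpha(c')<\alpha(c)$.

Start with $c=b$ and repeat this step, using a perturbation of size at most $2^{-m}\varepsilon$ at the $m$-th stage. A strictly decreasing sequence of ordinals is finite, so the process ends at a unimodular tuple. Taking $E=M(I)$, we see that $I$ has $(\Lambda_n)$ for all $n\geq1$.
\end{proof}

\begin{cor}\label{cor:ext}
Let $I$ be an ideal in a C*-algebra $E$, and suppose that $I$ is as in Theorem~\ref{thm:ext}. Then $\rr(I)\leq1$ and
\[
\max\{\rr(I),\rr(E/I)\}\leq\rr(E)\leq\max\{1,\rr(E/I)\}.
\]
In particular, $\rr(E)=\max\{\rr(I),\rr(E/I)\}$ unless both $I$ and $E/I$ have real rank zero.
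\end{cor}
\begin{proof}
The lower bound was recalled in Paragraph~\ref{pgr:xrr}. For the upper bound, we may assume that $E$ is unital and that $n=\max\{1,\rr(E/I)\}$ is finite. Every tuple in $E_\sa^{n+1}$ can be approximated by tuples that are unimodular modulo $I$. By Theorem~\ref{thm:ext}, these can in turn be approximated by unimodular tuples. Hence $\rr(E)\leq n$. The case $E=I$ gives $\rr(I)\leq1$, so the two bounds agree whenever the lower one is nonzero.
\end{proof}

\begin{thebibliography}{Thi24b}

\bibitem[Arv77]{Arv77}
W.~Arveson, \emph{Notes on extensions of C*-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem[BE91]{BE91}
E.~J.~Beggs and D.~E.~Evans, \emph{The real rank of algebras of matrix valued functions}, Internat. J. Math. \textbf{2} (1991), 131--138.

\bibitem[Bro16]{Bro16}
L.~G.~Brown, \emph{On higher real and stable ranks for CCR C*-algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7461--7475.

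\bibitem[BP91]{BP91}
L.~G.~Brown and G.~K.~Pedersen, \emph{C*-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem[BP95]{BP95}
L.~G.~Brown and G.~K.~Pedersen, \emph{On the geometry of the unit ball of a C*-algebra}, J. Reine Angew. Math. \textbf{469} (1995), 113--147.

\bibitem[EH95]{EH95}
N.~Elhage Hassan, \emph{Rang r\'eel de certaines extensions}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3067--3073.

\bibitem[Ell74]{Ell74}
G.~A.~Elliott, \emph{Derivations of matroid C*-algebras. II}, Ann. of Math. (2) \textbf{100} (1974), 407--422.

\bibitem[FR96]{FR96}
P.~Friis and M.~R{\o}rdam, \emph{Almost commuting self-adjoint matrices: a short proof of Huaxin Lin's theorem}, J. Reine Angew. Math. \textbf{479} (1996), 121--131.

\bibitem[Lin93]{Lin93}
H.~Lin, \emph{Exponential rank of C*-algebras with real rank zero and the Brown--Pedersen conjectures}, J. Funct. Anal. \textbf{114} (1993), 1--11.

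\bibitem[Ped87]{Ped87}
G.~K.~Pedersen, \emph{Unitary extensions and polar decompositions in a C*-algebra}, J. Operator Theory \textbf{17} (1987), 357--364.

\bibitem[Rie83]{Rie83}
M.~A.~Rieffel, \emph{Dimension and stable rank in the $K$-theory of C*-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem[R{\o}r88]{Ror88}
M.~R{\o}rdam, \emph{Advances in the theory of unitary rank and regular approximation}, Ann. of Math. (2) \textbf{128} (1988), 153--172.

\bibitem[Ter80]{Ter80}
J.~Terasawa, \emph{Spaces $N\cup\mathcal R$ and their dimensions}, Topology Appl. \textbf{11} (1980), 93--102.

\bibitem[Thi24a]{Thi24a}
H.~Thiel, \emph{Real rank of extensions of C*-algebras}, Studia Math. (2024); arXiv:2311.03403.

\bibitem[Thi24b]{Thi24b}
H.~Thiel, \emph{Real rank of some multiplier algebras}, arXiv:2402.01022, 2024.

\bibitem[WY24]{WY24}
R.~Willett and G.~Yu, \emph{The universal coefficient theorem for C*-algebras with finite complexity}, Mem. Eur. Math. Soc. \textbf{8}, EMS Press, 2024.

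\end{thebibliography}

\end{document}
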